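\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\title{On the $BP$-homology of $p$-groups of rank two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brown-Peterson theory; complex bordism; projective dimension; finite $p$-group; formal group}
\subjclass[2020]{55N22; 57R85; 20J06}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\bpn}[1][n]{BP\langle #1 \rangle}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\cp}{\mathbb{C}P^\infty}
\newcommand{\calo}{\mathscr{O}}
\newcommand{\calf}{\mathscr{F}}
\newcommand{\fa}{\mathfrak{a}}
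\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
The projective dimension of the Brown-Peterson homology of a finite $p$-group is shown to admit no bound in terms of the rank. At every prime it is unbounded on groups of rank three, even on those having the mod $p$ cohomology of $(\zed/p^2)^3$, on which all Milnor derivations vanish.

These groups are cyclic extensions of the groups $\zed/p^a\times\zed/p^a$. For the latter, the projective dimension is shown to be exactly two, answering a question of Gonz\'alez.
\end{abstract}
\maketitle

\section{Introduction}

The complex bordism of the classifying space of a finite group $G$ classifies free actions of $G$ on stably almost complex manifolds. Its calculation has been a central problem since the work of Conner and Floyd \cite{CF}. At a prime $p$ it is determined by the Brown-Peterson homology $BP_*(BG)$. The basic measure of the complexity of such a module is its projective dimension, which is closely tied to the occurrence of $v_n$-torsion in the truncated theories $\bpn$ (see \cite{CS,JW73}).

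In the cases that are understood, this complexity is governed by the rank of $G$, the largest rank of an elementary abelian $p$-subgroup. Landweber \cite{Lan} showed that the Thom map $MU_*(BG)\to H_*(BG;\zed)$ is surjective exactly when $G$ has periodic cohomology, that is, rank at most one at each prime. For $V$ elementary abelian of rank $r$, Johnson and Wilson \cite{JW85} described $BP_*(BV)$ up to filtration, using the solution of the Conner-Floyd conjecture \cite{RW,Mit}; the projective dimension is $r$. Their description was refined in \cite{JWY,Han}. In cohomology, Strickland \cite{Str} analysed the first occurrence of $v_n$-torsion in $\bpn^*(BV)$, and Powell \cite{Pow} identified all of it with the image of the iterated Milnor operation $Q_0\ldots Q_n$. It vanishes for $n\geq r$.

This suggests that the projective dimension of $BP_*(BG)$ should always equal the rank, an expectation which we understand to go back to Landweber. At the least, one would expect a bound in terms of the rank, or in terms of $H^*(BG;\field_p)$ with its Steenrod operations.

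This paper shows that no such bound exists. Set $u=1+p^2$ and consider the groups
\[
 G(k,a)=(\zed/p^a\times\zed/p^a)\rtimes\zed/p^{2a},
\]
where a generator of $\zed/p^{2a}$ acts on the two factors by $u$ and $u^{-k}$. They have rank three. For $a\geq2$ they all have the same mod $p$ cohomology as $(\zed/p^2)^3$, as unstable algebras, so that every $Q_i$ acts as zero. Nevertheless, for every prime $p$, every $k\geq1$ and all sufficiently large $a$,
\[
 \pd_{BP_*}BP_*(BG(k,a))\geq k+1,
\]
and $\bpn_*(BG(k,a))$ has $v_n$-torsion for every $1\leq n\leq k$ (see Theorem \ref{thm:three}). The class responsible is the product of a lens space and a circle.

The subgroup $\zed/p^a\times\zed/p^a$ behaves quite differently. In 2005, Gonz\'alez \cite{Gon} asked, for $p=2$, whether its $BP$-homology has projective dimension two and whether $v_2$ acts injectively on it; see \cite{GZ} for calculations with $\zed/4\times\zed/4$. Theorem \ref{thm:two} gives a positive answer to both questions, for all $p$ and $a$:
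\[
 \pd_{BP_*}BP_*\big(B(\zed/p^a\times\zed/p^a)\big)=2.
\]
Thus a split extension of a group of dimension one by a group of dimension two can have arbitrarily large dimension.

The first result starts from a principle familiar from the study of the toral class \cite{CF,JW85}: the product of a torsion module and a divisible module vanishes. There, each step up in height uses a new cyclic factor. Here, a polarization identity for the powers of the logarithm of the formal group allows a single cyclic factor to serve for all the steps. The second result views the homology of a group as local cohomology, following Greenlees \cite{Gre}, and uses linkage \cite{PS}. Its key input is that a certain scheme, parametrizing pairs of torsion points which generate a cyclic group, is Cohen-Macaulay. This is proved by a count of multiplicities.

The remaining groups of rank two and the abelian groups of higher rank are not treated, and no claim is made about torsion in $\bpn$-cohomology.

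\bigskip
{\bf Organization of the paper:}
Section \ref{sect:prelim} recalls the background. Section \ref{sect:log} produces torsion of arbitrary height from the power maps of cyclic groups. Section \ref{sect:cyclic}, which is independent of Section \ref{sect:log}, contains the commutative algebra needed in rank two. The two theorems are proved in Section \ref{sect:groups}.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Torsion and projective dimension}

Fix a prime $p$. Write $BP_*=\zed_{(p)}[v_1,v_2,\ldots]$, using the Hazewinkel generators, and set $v_0=p$ and $I_n=(v_0,\ldots,v_{n-1})$. The logarithm of the formal group law of $BP$ is $\log(x)=\sum_{i\geq0}\ell_ix^{p^i}$, where $\ell_0=1$ and
\begin{equation}
\label{eqn:haz}
 p\,\ell_m=\sum_{i=0}^{m-1}\ell_i\,v_{m-i}^{p^i}\qquad(m\geq1)
\end{equation}
in $BP_*\otimes\rat$ (see \cite[Appendix A2]{Rav}). An element of a $BP_*$-module is called \emph{$I_n$-torsion} if it is killed by a power of $I_n$. A module is $I_n$-torsion if all its elements are.

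\begin{lem}
\label{lem:pd}
If a $BP_*$-module $M$ contains a non-zero $I_n$-torsion element, then $\pd M\geq n$.
\end{lem}

\begin{proof}
The submodule of elements killed by $I_n$ is non-zero. The Koszul resolution identifies it with $\Tor_n^{BP_*}(BP_*/I_n,M)$.
\end{proof}

\begin{prop}
\label{prop:consequences}
Let $X$ be a space and let $z\in BP_*(X)$ be an $I_{k+1}$-torsion element with non-zero image in $H_*(X;\zed_{(p)})$. Then:
\begin{enumerate}
\item $BP_*(X)$ and $MU_*(X)$ have projective dimension at least $k+1$, over $BP_*$ and $MU_*$ respectively;
\item for $1\leq n\leq k$, the module $\bpn_*(X)$ has non-zero $v_n$-torsion, and the reduction $\bpn_*(X)\to\bpn[n-1]_*(X)$ is not surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem:pd} treats $BP$. Its proof also applies to
\[
 MU_*(X)_{(p)}\cong (MU_*)_{(p)}\otimes_{BP_*}BP_*(X),
\]
since $(MU_*)_{(p)}$ is polynomial over $BP_*$, and localization does not increase projective dimension.

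The Thom map factors through $\bpn$, so the image of $z$ in $\bpn_*(X)$ is non-zero and is killed by a power of $v_n$. The cokernel of the reduction is the kernel of $v_n$ on $\bpn_*(X)$, up to a shift of degree.
\end{proof}

\subsection{The homology of cyclic groups}

Let $C_a\subset S^1$ be the subgroup of order $p^a$, and let $C_\infty=\bigcup_aC_a$. For $1\leq a\leq\infty$, write $N_a$ for the reduced $BP$-homology of $BC_a$, so that $N_\infty=\varinjlim N_a$. The module $BP_*(\cp)$ is free on the classes $\beta_m$, $m\geq0$, dual to the powers of the orientation $x$. Let $\calf$ be the reduced part, spanned by the $\beta_m$ with $m\geq1$. For an integer $u$, the $u$th power map of $S^1$ induces endomorphisms of $\calf$ and of each $N_a$, all denoted by $\psi^u$.

\begin{lem}
\label{lem:infty}
There is an isomorphism of $BP_*$-modules $(\calf\otimes\rat)/\calf\cong N_\infty$, of degree $-1$, which commutes with $\psi^u$.
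\end{lem}

\begin{proof}
The map $BC_\infty\to\cp$ is a mod $p$ homology equivalence. It therefore induces an isomorphism in reduced $BP$-homology with $\zed/p^\infty$ coefficients, and the target is $(\calf\otimes\rat)/\calf$. As $BC_\infty$ is rationally acyclic, the Bockstein identifies the source with $N_\infty$. Both maps commute with power maps.
\end{proof}

For finite $a$, the cofibre of $BC_a\to\cp$ is the Thom space of the $p^a$th power of the tautological line bundle. Up to shifts of degree, this gives the free resolution
\begin{equation}
\label{eqn:gysin}
 0\to\calf\xrightarrow{\ \cap\,[p^a](x)\ }BP_*(\cp)\to N_a\to0.
\end{equation}
The module $N_a$ is concentrated in odd degrees. Smashing the cofibre sequence with $BC_a$ gives Landweber's K\"unneth sequence \cite{Lan66}, which splits by parity. Hence, again up to shifts,
\begin{equation}
\label{eqn:kunneth}
 BP_*(B(C_a\times C_a))\cong BP_*\oplus N_a\oplus N_a\oplus(N_a\otimes_{BP_*}N_a)\oplus\Tor_1^{BP_*}(N_a,N_a).
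\end{equation}

\begin{lem}
\label{lem:tensor}
For finite $a$, multiplication by $v_2$ is injective on $N_a$, and $N_a\otimes_{BP_*}N_a$ is a non-zero $I_2$-torsion module.
\end{lem}

\begin{proof}
The matrix in (\ref{eqn:gysin}) is triangular, with $p^a$ on the diagonal. So $N_a$ has an increasing filtration with quotients $BP_*/p^a$. This proves the first assertion and shows that $N_a$ is $p$-power torsion.

Modulo $p$, the lowest coefficient of $[p^a](x)$ is a power of $v_1$. The cap product with $[p^a](x)$ is therefore surjective modulo $p$ after inverting $v_1$; in other words, $N_a[v_1^{-1}]$ is $p$-divisible. It follows that $N_a\otimes N_a[v_1^{-1}]=0$. The tensor square is non-zero, being $\zed/p^a$ in its lowest degree.
\end{proof}

\section{Torsion from powers of the logarithm}
\label{sect:log}

\begin{nota}
Let $\fa\subset BP_*\otimes\rat$ be the $BP_*$-submodule generated by the $\ell_i$, $i\geq0$. Let $\fa^n$ be the submodule generated by the products of $n$ of these, with $\fa^0=BP_*$. As $\ell_0=1$, there are inclusions $\fa^{n-1}\subset\fa^n$.

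For $k\geq1$, let $\fb_k\subset BP_*\otimes\rat$ be the $BP_*$-submodule generated by the coefficients of the series $\log(x)^k$.
\end{nota}

\begin{lem}
\label{lem:powers}
For $n\geq0$, the module $(BP_*\otimes\rat)/\fa^n$ is $I_{n+1}$-torsion.
\end{lem}

\begin{proof}
The case $n=0$ is clear; suppose that $n\geq1$ and argue by induction.

Consider (\ref{eqn:haz}) for $\ell_{m+n}$. Its left hand side lies in $I_n\fa$, as do the terms with $i>m$. Therefore
\[
 v_n^{p^m}\ell_m\in I_n\fa+\sum_{i<m}BP_*\,\ell_i.
\]
By induction on $m$, each $\ell_m$ is killed by a power of $v_n$ in $\fa/I_n\fa$. Thus $\fa[v_n^{-1}]=I_n\fa[v_n^{-1}]$, and so $\fa[v_n^{-1}]=I_n^s\fa[v_n^{-1}]$ for all $s$. Since $1\in\fa$, for each $s$ there is an $e$ with $v_n^e\in I_n^s\fa$.

Now let $c\in BP_*\otimes\rat$. By the inductive hypothesis, $I_n^sc\subset\fa^{n-1}\subset\fa^n$ for some $s$. With $e$ as above,
\[
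 v_n^ec\in(I_n^sc)\,\fa\subset\fa^{n-1}\fa=\fa^n.
\]
The class of $c$ modulo $\fa^n$ is thus killed by both $I_n^s$ and $v_n^e$.
\end{proof}

\begin{rem}
The first cases are $v_1/p=\ell_1\in\fa$ and $v_2/p=\ell_2-v_1^{p-1}\ell_1^2\in\fa^2$.
\end{rem}

The next step replaces $k$ variables by one.

\begin{lem}
\label{lem:polar}
For $k\geq1$, one has $k!\,\fa^k\subset\fb_k$. Hence $(BP_*\otimes\rat)/\fb_k$ is $I_{k+1}$-torsion.
\end{lem}

\begin{proof}
For $S\subset\{1,\ldots,k\}$, let $x_S\in BP_*[[x_1,\ldots,x_k]]$ be the formal sum of the $x_i$ with $i\in S$, so that $\log(x_S)=\sum_{i\in S}\log(x_i)$. The polarization identity reads
\[
 k!\,\log(x_1)\cdots\log(x_k)=\sum_S(-1)^{k-|S|}\log(x_S)^k.
\]
The series $x_S$ has coefficients in $BP_*$ and no constant term, so all coefficients of the right hand side lie in $\fb_k$. On the left hand side, the coefficient of $x_1^{p^{i_1}}\cdots x_k^{p^{i_k}}$ is $k!\,\ell_{i_1}\cdots\ell_{i_k}$. This proves the inclusion.

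It follows that $(BP_*\otimes\rat)/\fb_k$ is a quotient of $(BP_*\otimes\rat)/k!\,\fa^k$. Division by $k!$ identifies the latter with the module of Lemma \ref{lem:powers}.
\end{proof}

\begin{prop}
\label{prop:coker}
For integers $u>1$ and $k\geq1$, the cokernel of $\psi^u-u^k$ on $N_\infty$ is isomorphic to $(BP_*\otimes\rat)/\fb_k$, up to a shift of degree. In particular, it is $I_{k+1}$-torsion.
\end{prop}

\begin{proof}
The series $\log(x)^i$ has leading term $x^i$. Hence $\calf\otimes\rat$ has a basis $\{e_i\mid i\geq1\}$ over $BP_*\otimes\rat$ which is dual to the powers of $\log(x)$. Since $\log([u](x))=u\log(x)$, one has $\psi^ue_i=u^ie_i$.

The numbers $u^i$ are distinct. So the image of $\psi^u-u^k$ on $\calf\otimes\rat$ is exactly the kernel of the surjection
\[
 \langle\log(x)^k,-\rangle:\calf\otimes\rat\to BP_*\otimes\rat.
\]
This map sends $\beta_m$ to the coefficient of $x^m$ in $\log(x)^k$, so it sends $\calf$ onto $\fb_k$. The result follows from Lemmas \ref{lem:infty} and \ref{lem:polar}.
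\end{proof}

\begin{cor}
\label{cor:finite}
Let $u>1$, $k\geq1$ and $z\in N_1$. For all sufficiently large finite $a$, the image of $z$ in $N_a/(\psi^u-u^k)N_a$ is $I_{k+1}$-torsion.
\end{cor}

\begin{proof}
Proposition \ref{prop:coker} provides equations $v_j^ez=(\psi^u-u^k)w_j$ in $N_\infty$, for $0\leq j\leq k$. There are finitely many of these, so they hold in $N_a$ for all large $a$.
\end{proof}

\section{The locus of cyclic pairs}
\label{sect:cyclic}

Gradings are ignored in this section. Fix $a\geq1$. Let $K$ be a complete regular local ring of dimension $d$ in which $p$ belongs to a regular system of parameters. Let $F$ be a formal group law over $K$ such that $[p](x)$ is non-zero modulo $p$. Set
\[
 \calo=K[[x,y]],\qquad R=\calo/([p^a](x),[p^a](y)).
\]
The ring $K[[x]]/([p^a](x))$ has no $p$-torsion, and $[p^a](y)$ has lowest coefficient $p^a$. Hence $R$ is a complete intersection of dimension $d$.

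\subsection{Two families of graphs}

Two torsion points $x,y$ generate a cyclic group if and only if $y$ is a multiple of $x$, or $x$ is a multiple of $[p](y)$. These conditions are described by the following ideals.

\begin{nota}
For $0\leq j\leq a$, set $\omega_j(x)=[p^a](x)/[p^j](x)$. Set $\phi_0(x)=x$ and $\phi_j(x)=[p^j](x)/[p^{j-1}](x)$ for $j\geq1$, and write $S_j=K[[x]]/(\phi_j)$. Define $f_0=y$, $g_0=x$ and, for $1\leq j\leq a$,
\[
 f_j=\prod_{0\leq c<p^j}\big(y-[c](x)\big),\qquad g_j=\prod_{0\leq c<p^{j-1}}\big(x-[pc](y)\big).
\]
Consider the ideals of $\calo$
\[
 J_1=\big([p^a](x),\ \omega_j(x)f_j\mid0\leq j\leq a\big),\qquad J_2=\big([p^a](y),\ \omega_j(y)g_j\mid0\leq j\leq a\big).
\]
Write $P=\calo/(J_1+J_2)$. Both ideals lie in $(x,y)$, so $P=K\oplus P^+$, where $P^+=(x,y)P$.
\end{nota}

\begin{lem}
\label{lem:graphs}
The ideals generated by the $\omega_j(x)$ filter $\calo/J_1$, with quotients $S_j[y]/(f_j)$ for $0\leq j\leq a$. The ideal $J_1$ is the common kernel of the maps $\calo\to S_j$ given by $y\mapsto[c](x)$, for $0\leq j\leq a$ and $0\leq c<p^j$. The corresponding statements hold for $J_2$, with $x$ and $y$ exchanged and the roots of $g_j$ in place of those of $f_j$.

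In particular, $\calo/J_1$ and $\calo/J_2$ are quotients of $R$ and are Cohen-Macaulay of dimension $d$.
\end{lem}

\begin{proof}
For $j\geq1$ one has $\phi_j\equiv p$ modulo $x$. So each $S_j$ is a regular local ring of dimension $d$, and in particular a domain. Since $\phi_j$ is non-zero modulo $p$, the element $p$ is non-zero in $S_j$. For $i<j$ one has $\phi_j\equiv p$ modulo $\phi_i$, so the primes $\phi_0,\ldots,\phi_a$ are pairwise non-associated. Their product is $[p^a](x)$. It follows that the elements $[c](x)$, $0\leq c<p^j$, are distinct in $S_j$.

The ring $B=\calo/J_1$ is finite over $K[[x]]$, because $J_1$ contains the distinguished polynomial $f_a$. Put $\omega_{-1}=[p^a](x)$, so that $\omega_{j-1}=\phi_j\omega_j$ for $0\leq j\leq a$. The cyclic module $\omega_jB/\omega_{j-1}B$ is killed by $\phi_j$ and $f_j$. It is therefore a quotient of $S_j[y]/(f_j)$, which is free of rank $p^j$ over $S_j$.

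Localize at the prime $(\phi_j)$ of $K[[x]]$. The other filtration quotients vanish. The element $\omega_i$ becomes zero for $i<j$ and a unit for $i\geq j$, and $f_j$ divides $f_i$ for $i\geq j$. Thus $B$ localizes to $\mathrm{Frac}(S_j)[y]/(f_j)$, which has dimension $p^j$. The surjection from $S_j[y]/(f_j)$ is consequently an isomorphism.

The filtration quotients are torsion-free over the $S_j$, so $B$ embeds in the product of these localizations. Since $f_j$ has distinct roots in $S_j$, this gives the description of $J_1$ as a kernel. That description shows that $[p^a](y)\in J_1$. The argument for $J_2$ is the same.
\end{proof}

\subsection{The calculation at height one}

Set
\[
 \lambda=\sum_{j=1}^a(p^{2j-1}-1).
\]

\begin{lem}
\label{lem:heightone}
Suppose that $K=W$ is a complete discrete valuation ring with uniformizer $p$ and algebraically closed residue field, and that $F$ has height one. Then $J_1\cap J_2$ maps to zero in $R$, and $P^+$ has length $\lambda$.
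\end{lem}

\begin{proof}
By Lazard's classification \cite[Appendix A2]{Rav} and the uniqueness of deformations at height one \cite{LT}, $F$ is isomorphic over $W$ to the multiplicative group. A change of coordinate multiplies the given generators of $J_1$ and $J_2$ by units. So we may assume that
\[
 R=W[x,y]/\big((1+x)^{p^a}-1,\ (1+y)^{p^a}-1\big),
\]
the group ring of $(\zed/p^a)^2$. Its characters are the pairs $(\zeta,\zeta')$ of $p^a$th roots of unity.

By Lemma \ref{lem:graphs}, $B_1=\calo/J_1$ is the image of $R$ under the characters with $\zeta'\in\langle\zeta\rangle$. Likewise $B_2=\calo/J_2$ is the image under those with $\zeta\in\langle\zeta'^p\rangle$. Each non-trivial character belongs to exactly one of these two sets. This proves the first assertion, and gives an exact sequence of augmentation ideals
\[
 0\to R^+\to B_1^+\oplus B_2^+\to P^+\to0.
\]

For $B$ one of $R$, $B_1$, $B_2$, evaluate a $W$-basis of $B$ on the characters of $B$. Let $\delta(B)$ be the valuation of the determinant of the resulting square matrix, normalized so that $p$ has valuation one. Since $B=W\oplus B^+$, the same number is obtained from $B^+$ and the non-trivial characters. Therefore
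\[
 \length P^+=\delta(R)-\delta(B_1)-\delta(B_2).
\]

Put $n_j=(p-1)p^{j-1}$. The usual formulae for discriminants show that the Vandermonde determinant of all $p^j$th roots of unity has valuation $jp^j/2$. That of the primitive ones has valuation $\frac{n_j}{2}\big(j-\frac1{p-1}\big)$, for $j\geq1$. In particular, $\delta(R)=ap^{2a}$.

For $B_1$, use the basis of elements $\omega_j(x)x^sy^t$ supplied by Lemma \ref{lem:graphs}, and sort the characters by the order of $\zeta$. The value of $\omega_j$ is $p^{a-j}$ if $\zeta^{p^j}=1$, and zero otherwise. So the matrix is block triangular. The block for $j=0$ is $(p^a)$. The block for $j\geq1$ is $p^{a-j}$ times the Kronecker product of the Vandermonde matrices of the primitive $p^j$th roots and of all $p^j$th roots. For $B_2$ the same holds, with all $p^{j-1}$th roots in the second factor. This gives
\begin{align*}
 \delta(B_1)&=a+\sum_{j=1}^an_jp^j\Big(a-\frac1{2(p-1)}\Big),\\
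 \delta(B_2)&=a+\sum_{j=1}^an_jp^{j-1}\Big(a-\frac12-\frac1{2(p-1)}\Big).
\end{align*}
As $n_j(p^j+p^{j-1})=p^{2j}-p^{2j-2}$, one obtains
\[
 \length P^+=-a+\sum_{j=1}^ap^{2j-2}\Big(\frac{p+1}2+\frac{p-1}2\Big)=\lambda.\qedhere
\]
\end{proof}

\subsection{The Cohen-Macaulay property}

From now on, let $K=\zed_p[[v_1,\ldots,v_n]]$ with $n\geq1$, so that $d=n+1$, and let $F$ be induced from the formal group law of $BP$.

Choose a local extension $K_{(p)}\to W$, where $W$ is a complete discrete valuation ring with uniformizer $p$ and algebraically closed residue field \cite[Theorem 29.1]{Mat}. Since $v_1$ is a unit in $W$, Lemma \ref{lem:heightone} applies. The rings $R$ and $P$ formed over $W$ are denoted by $R_W$ and $P_W$.

The following standard facts on multiplicities are used \cite[Section 4.7]{BH}. Let $M$ be a finitely generated module over a Noetherian local ring, and let $\fv$ be generated by a system of parameters of $M$. Then
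\[
 \length(M/\fv M)\geq e(\fv,M)=\sum_{\fq}\length(M_\fq)\,e(\fv,K/\fq),
\]
where $K$ is the ring and $\fq$ runs over the primes of the support of $M$ with $\dim K/\fq=\dim M$. Equality holds if and only if $M$ is Cohen-Macaulay.

\begin{prop}
\label{prop:CM}
The ring $\calo/(J_1\cap J_2)$ is Cohen-Macaulay of dimension $d$.
\end{prop}

\begin{proof}
Let $\fv=(v_1,\ldots,v_n)$. Modulo $\fv$, the law $F$ is additive and $\omega_j=p^{a-j}$. For $j\geq1$, modulo $(p,\fv)$ one has
\[
 f_j=(y^p-x^{p-1}y)^{p^{j-1}},\qquad g_j=x^{p^{j-1}},
\]
so that $\field_p[[x,y]]/(f_j,g_j)$ has dimension $p^{2j-1}$. The case $j=a$ shows that $P$ is finite over $K$.

The module $Q=P^+/\fv P^+$ is the augmentation ideal of
\[
 \zed_p[[x,y]]/\big(p^ax,\ p^ay,\ p^{a-j}f_j,\ p^{a-j}g_j\mid1\leq j\leq a\big).
\]
It is killed by $p^a$. Moreover, $p^{a-j}Q/p^{a-j+1}Q$ is a quotient of the augmentation ideal of $\field_p[[x,y]]/(f_j,g_j)$. Summing over $j$ gives
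\[
 \length(P^+/\fv P^+)\leq\lambda.
\]
In particular, $\dim P^+\leq n$.

On the other hand, $P_W$ is generated by $x$ and $y$ as a $W$-algebra, so the map $W\otimes_KP\to P_W$ is surjective. It respects augmentations. By Lemma \ref{lem:heightone},
\[
 \length(P^+_{(p)})\geq\lambda>0.
\]
Hence $P^+$ has dimension $n$, and $v_1,\ldots,v_n$ is a system of parameters for it. Since $e(\fv,K/p)=1$,
\[
 \lambda\geq\length(P^+/\fv P^+)\geq e(\fv,P^+)\geq\length(P^+_{(p)})\geq\lambda.
\]
So $P^+$ is Cohen-Macaulay, and $P=K\oplus P^+$ has depth $n=d-1$. The result now follows from Lemma \ref{lem:graphs} and the exact sequence
\[
 0\to\calo/(J_1\cap J_2)\to\calo/J_1\oplus\calo/J_2\to P\to0.\qedhere
\]
\end{proof}

Write $H^2(-)$ for the second local cohomology of $\calo$-modules with respect to $(x,y)$. This functor is right exact, and $H^2(M)=\varinjlim_tM/(x^t,y^t)M$.

\begin{prop}
\label{prop:localcoh}
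For $i\geq3$, one has $\Tor_i^K(H^2(R),\field_p)=0$.
\end{prop}

\begin{proof}
Let $J\subset R$ be the image of $J_1\cap J_2$, and let $J'$ be its annihilator in $R$. By Proposition \ref{prop:CM}, $R/J$ is a maximal Cohen-Macaulay $R$-module, and hence so is $J$. Since $R$ is Gorenstein, applying $\Hom_R(-,R)$ to $0\to J\to R\to R/J\to0$ gives an exact sequence
\[
 0\to J'\to R\to T\to0,
\]
in which $T=\Hom_R(J,R)$ is maximal Cohen-Macaulay (see \cite[Section 3.3]{BH}).

We first show that $H^2(J')=0$. The module $J'$ is killed by $f_ag_a\in J_1\cap J_2$. This element is a product of factors $l$ of the form $y-[c](x)$ or $x-[pc](y)$. Modulo such a factor, the ideal $(x,y)$ is principal, so
\[
 H^2(J')/lH^2(J')=H^2(J'/lJ')=0.
\]
Thus $f_ag_a$ acts on $H^2(J')$ both surjectively and as zero. It follows that $H^2(R)\cong H^2(T)$.

Next we show that $\dim T/(x,y)T\leq d-2$. Let $\fq\supset(x,y)$ be a prime of $\calo$ with $\dim\calo/\fq\geq d-1$. It suffices to prove that $J_\fq=0$.

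If $p\notin\fq$, then $[p^a](x)/x$ and $[p^a](y)/y$ are units at $\fq$. So $x=y=0$ in $R_\fq$, whereas $J\subset(x,y)R$.

If $p\in\fq$, then $\fq=(p,x,y)$. Let $K'$ be the completion of $K_{(p)}$. The completion of $R_\fq$ is $K'[[x,y]]/([p^a](x),[p^a](y))$, which is finite free over $K'$, and $R_W$ is its base change to $W$. So $R_\fq\to R_W$ is injective. By Lemma \ref{lem:heightone}, this map kills $J$.

Consequently $x^t,y^t$ is a regular sequence on $T$, for each $t\geq1$. The quotient $T/(x^t,y^t)T$ is a finite $K$-module of depth $d-2$. It has projective dimension two, by the Auslander-Buchsbaum formula. Passing to the colimit over $t$ completes the proof.
\end{proof}

\section{The case of $p$-groups of small rank}
\label{sect:groups}

\subsection{Groups of rank three}

\begin{defn}
Let $u=1+p^2$. For $k\geq1$ and $a\geq2$, let $G(k,a)=A\rtimes C$. Here $A=\zed/p^a\times\zed/p^a$, the group $C$ is cyclic of order $p^{2a}$, and a generator $t$ of $C$ acts by
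\[
 t(\alpha,\beta)=(u\alpha,u^{-k}\beta).
\]
\end{defn}

The group $G=G(k,a)$ has a normal series with three cyclic factors, so each of its subgroups is generated by three elements. The elements of order dividing $p$ in $A$ and in $C$ generate a copy of $(\zed/p)^3$. Hence $G$ has rank three.

Since $u^{p^{2a}}\equiv1$ modulo $p^{2a}$, for $m\leq2a$ there is a $G$-module $\zed/p^m(i)$ on which $A$ acts trivially and $t$ acts by $u^i$. The two coordinates of $A$ extend to crossed homomorphisms on $G$ which vanish on $C$. They define classes
\[
 \xi\in H^1(G;\zed/p^a(1)),\qquad\eta\in H^1(G;\zed/p^a(-k)).
\]
Apply the Bocksteins of the sequences $0\to\zed/p^a(i)\to\zed/p^{2a}(i)\to\zed/p^a(i)\to0$ to obtain
\[
 X\in H^2(G;\zed/p^a(1)),\qquad Y\in H^2(G;\zed/p^a(-k)).
\]
On $A$, these four classes restrict to the standard generators of degrees one and two of the two cyclic factors.

\begin{lem}
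\label{lem:modp}
As unstable algebras over the Steenrod algebra,
\[
 H^*(BG(k,a);\field_p)\cong H^*(B(\zed/p^2)^3;\field_p).
\]
All the Milnor derivations $Q_i$ act as zero on this algebra.
\end{lem}

\begin{proof}
Reduce $\xi,\eta,X,Y$ modulo $p$. Let $\tau$ and $Z$ be the inflations of the generators of $H^*(C;\field_p)$ of degrees one and two. As $a\geq2$ and $u\equiv1$ modulo $p^2$, all six classes lift to cohomology with trivial coefficients $\zed/p^2$. Their Bocksteins therefore vanish. In particular, the classes of degree one square to zero, also for $p=2$.

The classes $\xi,\eta,X,Y$ generate $H^*(A;\field_p)$. By the Leray-Hirsch theorem,
\[
 H^*(G;\field_p)=\Lambda(\xi,\eta,\tau)\otimes\field_p[X,Y,Z].
\]
On a class of degree at most two with zero Bockstein, the Steenrod operations are determined by instability. The same description holds for $(\zed/p^2)^3$, which gives the isomorphism.

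The subalgebra $\field_p[X,Y,Z]$ and the lines spanned by $\xi$, $\eta$ and $\tau$ are stable under the Steenrod algebra. Operations of odd degree vanish on them, and the $Q_i$ are derivations of odd degree.
\end{proof}

\begin{nota}
Identify $C_a$ with $\zed/p^a$. Let $z\in N_1$ be the class of the standard lens space $S^{2k-1}/C_1$, and also write $z$ for its image in $N_a$. Let $\sigma\in N_a$ be the class of degree one given by a generator of $C_a$. With $i:A\to G$ the inclusion, set
\[
 \gamma=i_*(z\times\sigma)\in BP_{2k}(BG).
\]
\end{nota}

\begin{lem}
\label{lem:nonzero}
The image of $\gamma$ in $H_{2k}(BG;\zed_{(p)})$ is non-zero, for every $a\geq2$.
\end{lem}

\begin{proof}
The twists cancel in the product $\theta=\xi X^{k-1}\eta$, so $\theta\in H^{2k}(G;\zed/p^a)$ has trivial coefficients. On the first factor of $A$, the class $\xi X^{k-1}$ generates $H^{2k-1}(C_a;\zed/p^a)$. Evaluation against it is therefore an isomorphism $H_{2k-1}(C_a;\zed)\cong\zed/p^a$.

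The lens space generates $H_{2k-1}(C_1;\zed)$, and this group injects into $H_{2k-1}(C_a;\zed)$. Hence
\[
 \langle\theta,\gamma\rangle=\pm\langle\xi X^{k-1},z\rangle\,\langle\eta,\sigma\rangle=\pm\langle\xi X^{k-1},z\rangle\neq0.\qedhere
\]
\end{proof}

\begin{thm}
\label{thm:three}
Let $p$ be any prime and let $k\geq1$. For all sufficiently large $a$, the group $G=G(k,a)$ has the following properties:
\begin{enumerate}
\item it has rank three, and $H^*(BG;\field_p)\cong H^*(B(\zed/p^2)^3;\field_p)$ as unstable algebras, with all $Q_i$ acting as zero;
\item the class $\gamma\in BP_{2k}(BG)$ is non-zero and is killed by a power of $(p,v_1,\ldots,v_k)$;
\item $BP_*(BG)$ and $MU_*(BG)$ have projective dimension at least $k+1$;
\item for $1\leq n\leq k$, the module $\bpn_*(BG)$ has non-zero $v_n$-torsion, and $\bpn_*(BG)\to\bpn[n-1]_*(BG)$ is not surjective.
\end{enumerate}
\end{thm}

\begin{proof}
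The first statement has already been proved. By Corollary \ref{cor:finite}, for all large $a$ there are an integer $e$ and elements $w_0,\ldots,w_k\in N_a$ such that
\[
 v_j^ez=\psi^uw_j-u^kw_j.
\]
The element $t$ acts by $\psi^u$ on the homology of the first factor of $A$. The class $\sigma$ lies in the degree one part of $N_a$, which is $H_1(C_a;\zed)=\zed/p^a$, so $t$ multiplies it by $u^{-k}$. Thus $u^k\,t_*(w_j\times\sigma)=\psi^uw_j\times\sigma$, and therefore
\[
 v_j^e\,(z\times\sigma)=u^k\,(t_*-1)(w_j\times\sigma)
\]
in $BP_*(BA)$. Inner automorphisms act trivially on $BP_*(BG)$, so $i_*t_*=i_*$. It follows that $v_j^e\gamma=0$ for $0\leq j\leq k$.

Lemma \ref{lem:nonzero} completes the proof of the second statement. The remaining two follow from Proposition \ref{prop:consequences}.
\end{proof}

\begin{cor}
For every prime $p$ and every $r\geq3$, the projective dimension of $BP_*(BG)$ is unbounded on the finite $p$-groups $G$ of rank $r$. The same holds for $MU_*(BG)$.
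\end{cor}

\begin{proof}
The group $G(k,a)$ is a retract of $G(k,a)\times(\zed/p)^{r-3}$, which has rank $r$.
\end{proof}

\subsection{Homocyclic groups of rank two}

\begin{thm}
\label{thm:two}
Let $p$ be any prime, let $a\geq1$ and let $A=\zed/p^a\times\zed/p^a$. Then $BP_*(BA)$ has projective dimension two, and multiplication by $v_2$ is injective on it.
\end{thm}

\begin{proof}
Write $N=N_a$ and $M=N\otimes_{BP_*}N$. For $n\geq1$, set $M_n=\bpn_*\otimes_{BP_*}M$ and $K=\zed_p[[v_1,\ldots,v_n]]$.

Sending $\beta_m$ to $x^{-m-1}$ identifies $K\otimes BP_*(\cp)$ with $K((x))/K[[x]]$, and the cap product with multiplication. By (\ref{eqn:gysin}) and the right exactness of $H^2$,
\[
 K\otimes_{\bpn_*}M_n\cong H^2(\calo)/([p^a](x),[p^a](y))\cong H^2(R).
\]
The ring $K$ is flat over $\bpn_*$, with the same residue field $\field_p$. So Proposition \ref{prop:localcoh} gives
\[
 \Tor_3^{\bpn_*}(M_n,\field_p)=0.
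\]
The maps $BP_*\to\bpn_*$ and $M\to M_n$ are isomorphisms in degrees less than $|v_{n+1}|$. In those internal degrees, this $\Tor$ group agrees with $\Tor_3^{BP_*}(M,\field_p)$. As $n$ is arbitrary, the latter is zero. The module $M$ is bounded below and of finite type over $\zed_{(p)}$, so it has a minimal free resolution. Hence $\pd M\leq2$.

The tensor square of the resolution (\ref{eqn:gysin}) is a complex of free modules
\[
 0\to D_2\to D_1\to D_0\to0,
\]
with $H_0=M$, $H_1=\Tor_1(N,N)$ and $H_2=0$. Since $\pd M\leq2$, the kernel of $D_1\to D_0$ is projective. Thus $\Tor_1(N,N)$ has projective dimension at most one, as does $N$. By (\ref{eqn:kunneth}), $BP_*(BA)$ has projective dimension at most two. Lemmas \ref{lem:pd} and \ref{lem:tensor} give equality.

Finally, $v_2$ acts injectively on $N$, by Lemma \ref{lem:tensor}, and hence on $\Tor_1(N,N)\subset N\otimes\calf$. A non-zero element of $M$ killed by $v_2$ would be $I_3$-torsion, by the same lemma. Lemma \ref{lem:pd} would then contradict $\pd M\leq2$. So $v_2$ is injective on every summand of (\ref{eqn:kunneth}).
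\end{proof}

Combining the two theorems gives the following.

\begin{cor}
For every prime $p$ and every $m$, there is a split extension of finite $p$-groups $1\to A\to G\to C\to1$ such that
\[
 \pd BP_*(BA)=2,\qquad\pd BP_*(BC)=1,\qquad\pd BP_*(BG)\geq m.
\]
\end{cor}

\end{document}
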